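\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Logarithms and length of Melnikov functions]{Logarithms and length of Melnikov functions:\\ explicit bounds independent of the order}
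\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deformations $dF+\epsilon\omega=0$ of planar Hamiltonian systems. Near a polycycle, the $j$-th Melnikov function is a polynomial of degree at most $j$ in $\log t$. We prove that its degree is at most $j-\mu+B(N)$, where $\mu$ is the order of the first nonzero Melnikov function $M_\mu$ and $B(N)$ is an explicit function of the number $N$ of corners. For any real polynomial $F$, the powers of the logarithm in $M_\mu$ at the ends of an interval of ovals are bounded explicitly in terms of $\deg F$ alone.

For Hamiltonians with one degenerate level and linked vanishing cycles, such as products of real lines with distinct nonzero critical values, we deduce an explicit bound for the length of $M_\mu$ as an iterated integral. It holds even when the orbit depth is infinite. All these bounds come from an estimate for products of $N$ flows on a line which does not depend on the vector fields.
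\end{abstract}
\maketitle

\section{Introduction and Main Results}

The infinitesimal Hilbert 16-th problem asks how many limit cycles are born when a Hamiltonian system is deformed. The infinitesimal center problem asks which deformations keep a family of orbits closed. Both lead to the first nonzero term in the expansion of the return map. If this term has order one, it is an Abelian integral, and its zeros can be counted explicitly \cite{BNY}. If it has order $\mu$, it is an iterated integral of length at most $\mu$, see \cite{F,G}, and the count given in \cite{BN} depends on $\mu$. Bounding $\mu$ contains Poincar\'e's center-focus problem. One therefore looks for estimates of the complexity of this term in which $\mu$ does not appear.

Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera bounded the length by a topological invariant, the \emph{orbit depth}, and conjectured that this bound is optimal \cite{MNOP1}. They then found that the orbit depth of the center of
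\begin{equation}\label{square}
F=(x^2-1)(y^2-1)
\end{equation}
is infinite, and expected Melnikov functions of every length in this example \cite{MNOP2}. In \cite{MNOP4} they proved that the vanishing of sufficiently many Melnikov functions lowers the length of the later ones, measured on the orbit. Their proof rests on the Ritt--Raudenbush theorem. It is not effective, and it leaves open whether the complexity of the first nonzero function stays bounded as $\mu$ grows.

In this paper we give explicit bounds which depend neither on $\mu$ nor on the deformation.

\bigskip
We first fix the notation. Let $F\in\C[x,y]$, let $\Sigma$ be its set of atypical values, and put $\Gamma_t=F^{-1}(t)$. Consider a deformation
\begin{equation}\label{def}
dF+\epsilon\omega=0,
\end{equation}
where the polynomial form $\omega$ has any degree and may depend holomorphically on $\epsilon$. Choose $t_0\notin\Sigma$ and a transversal at $p_0\in\Gamma_{t_0}$, parametrized by $t=F$. The holonomy along a loop $\sigma\in\pi_1=\pi_1(\Gamma_{t_0},p_0)$ is
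\begin{equation}\label{P}
P_\sigma(t)=t+\sum_{j\ge1}\epsilon^jM_{\sigma,j}(t).
\end{equation}
For the loop $\gamma$ under study we write $M_j=M_{\gamma,j}$. We assume that $P_\gamma$ is not the identity and denote by $M_\mu$ the \emph{first nonzero Melnikov function}. Throughout,
\begin{equation}\label{B}
B(N)=3^{2^{2^N}}.
\end{equation}

Our first theorem is local, and polynomials play no role in it.

\begin{theorem}\label{thm:polycycle}
Let $F$ and $\omega$ be analytic near a compact polycycle in $\{F=0\}$ with $N$ corners, all at nondegenerate saddles. Let $\gamma(t)$ be a family of ovals tending to the polycycle, and take the transversal at one of its regular points. Then, for every $j\ge\mu$,
\[
M_j(t)=\sum_{l=0}^{j-\mu+B(N)}\phi_{jl}(t)\log^l t,
\]
where the $\phi_{jl}$ are holomorphic and univalued in a punctured neighborhood of $0$. In particular, $M_\mu$ has degree at most $B(N)$ in $\log t$.
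\end{theorem}

For polynomial Hamiltonians, no assumption on the singularities is needed.

\begin{theorem}\label{thm:degree}
Let $F\in\R[x,y]$ have degree $n$, and let $\gamma(t)$ be a family of ovals of $F$ over an interval of $\R\setminus\Sigma$. Let $c\in\Sigma\cup\{\infty\}$ be an end of this interval, and let $z=t-c$, or $z=1/t$ if $c=\infty$. There is an integer $q\ge1$, depending only on $F$, such that for every deformation \eqref{def}
\[
M_\mu(t)=\sum_{l=0}^{B(3n^2)}\phi_l(z^{1/q})\log^l z,
\]
where the $\phi_l$ are holomorphic and univalued in a punctured neighborhood of $0$.
\end{theorem}

We turn to the length. Let $\OO\subset\pi_1$ be the normal subgroup generated by the orbit of $\gamma$ under monodromy, and let $L_1=\pi_1$, $L_{k+1}=[L_k,\pi_1]$. By \cite{GI,MNOP1}, the map $\sigma\mapsto M_{\sigma,\mu}$ is additive on $\OO$ and vanishes on $[\OO,\pi_1]$. We say that $M_\mu$ has \emph{length at most $k$} if, on each fiber, this map is the restriction to $\OO$ of a linear combination of iterated integrals of length at most $k$. It then vanishes on $\OO\cap L_{k+1}$. The bound of \cite{MNOP1} is derived from this vanishing.

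\begin{definition}\label{def:one}
A polynomial $F$ with connected regular fibers has \emph{one degenerate level} if $\Sigma\subset\{0,c_1,\dots,c_m\}$, each fiber $\Gamma_{c_i}$ contains exactly one critical point, this point is nondegenerate, and $F$ is trivial at infinity over $\C^*$. Nothing is assumed about $\Gamma_0$.

Let $\gamma_1,\dots,\gamma_m$ be the vanishing cycles of $c_1,\dots,c_m$ along a distinguished system of paths, and let $T$ be the monodromy around $0$. Join $i$ to $j$ if the intersection number $\langle T^k\gamma_i,\gamma_j\rangle$ is nonzero for some $k$. The cycles are \emph{linked} if the resulting graph is connected.
\end{definition}

Some power $T^q$ is induced by a \emph{multitwist}, i.e.\ by a product of powers of Dehn twists along disjoint simple closed curves. This holds for the local monodromy of any algebraic family of punctured curves, by semistable reduction; see \cite{MM}.

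\begin{theorem}\label{thm:length}
Let $F$ have one degenerate level and linked vanishing cycles. Suppose that each $\gamma_i$ crosses the curves of the multitwist $T^q$ at most $N$ times. Then, for $\gamma=\gamma_i$ and every deformation \eqref{def}, the length of $M_\mu$ is at most $2B(N)+4$.
\end{theorem}

\begin{corollary}\label{cor:lines}
Let $F$ be a product of $n$ distinct real lines whose critical points outside $\{F=0\}$ have distinct values. Parallel lines and points of any multiplicity are allowed. Then, at every center of $F$ and for every deformation, the length of $M_\mu$ is at most $2B(3n^2)+4$.
\end{corollary}

The Hamiltonian \eqref{square} is of this type. So the orbit depth is not an optimal bound, and the deformations of arbitrarily high length expected in \cite{MNOP2} do not exist.

\begin{remark}
These results fall short of a general bound for the length. If $F$ has several degenerate levels, we control the logarithms at the ends of an interval of ovals, but not the length, because the monodromy may then alternate between different multitwists arbitrarily often. We do not bound $\mu$. The bound \eqref{B} is presumably far from sharp; compare Remark~\ref{rem:lower}.
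\end{remark}

\bigskip
Our main tool concerns only diffeomorphisms of the transversal. Let $\HH$ be the ring of germs of holomorphic functions at $t_0$, and let $\DD=t+\epsilon\HH[[\epsilon]]$. This is a group under composition, defined by Taylor's formula. Each $h\in\DD$ is the time-one map of a unique formal vector field $u\,\partial_t$ with $u\in\epsilon\HH[[\epsilon]]$. Its flow $h^s=\exp(su\,\partial_t)t$ interpolates the iterates of $h$, and the coefficient of $\epsilon^j$ in $h^s$ is a polynomial in $s$ of degree at most $j$.

\begin{theorem}\label{thm:flows}
Let $g_0,\dots,g_N,h_1,\dots,h_N\in\DD$ be arbitrary, and suppose that
\[
w=g_N\circ h_N^s\circ\dots\circ g_1\circ h_1^s\circ g_0=t+\sum_{j\ge\mu}\epsilon^jw_j(t,s),\qquad w_\mu\ne0.
\]
Then $\deg_sw_j\le j-\mu+B(N)$ for all $j\ge\mu$.
\end{theorem}

The proof combines two classical ideas. One is Abel's method for functional equations, in which an unknown function is eliminated by differentiating along its level curves; see \cite{PP}. The other is the Rolle-type induction of Khovanskii \cite{Kh}, used for multiplicities by Gabrielov \cite{Ga}. The estimates for Pfaffian functions in these works, and for Noetherian deformations in \cite{BiN}, concern finitely many functions satisfying a fixed polynomial system. Here $g_i$ and $h_i$ satisfy no equation at all. We also use the description of commutators of holonomies by Wronskians \cite[Proposition 3.4]{MNOP2}, which reappears in \eqref{system} below.

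\section{Products of flows on the transversal}

In this section we prove Theorem~\ref{thm:flows}. A prime denotes $\partial_t$. Put $R=\HH[s][[\epsilon]]$. For a nonzero $f\in R$, let $v(f)$ be its order in $\epsilon$, and let the \emph{leading degree} $\ld f$ be the degree in $s$ of the coefficient of $\epsilon^{v(f)}$.

\subsection{A triangular system}

\begin{lemma}\label{lem:system}
For $w$ as in Theorem~\ref{thm:flows}, there exist $U_1,\dots,U_N\in\epsilon R$ such that, with $b_i=U_1+\dots+U_i$ and $b_0=0$,
\begin{equation}\label{system}
\partial_sU_i=b_{i-1}U_i'-b_{i-1}'U_i,\qquad i=1,\dots,N,
\end{equation}
and $\partial_sw=b_Nw'$.
\end{lemma}

\begin{proof}
Let $h_i^s$ be the flow of $u_i\partial_t$. Put $y_0=g_0$, $z_i=h_i^s\circ y_{i-1}$ and $y_i=g_i\circ z_i$, so that $y_N=w$. Define $U_i=u_i(z_i)/z_i'$. By the chain rule,
\[
\frac{\partial_sy_i}{y_i'}=\frac{\partial_sz_i}{z_i'}=U_i+\frac{\partial_sy_{i-1}}{y_{i-1}'}.
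\]
Hence $\partial_sy_i=b_iy_i'$ and $\partial_sz_i=b_iz_i'$. It follows that $\partial_s\big(u_i(z_i)\big)=b_i\big(u_i(z_i)\big)'$ and $\partial_sz_i'=b_i'z_i'+b_iz_i''$. So $\partial_sU_i=b_iU_i'-b_i'U_i$. Substituting $b_i=b_{i-1}+U_i$ gives \eqref{system}.
\end{proof}

The functions $g_i$ and $h_i$ now enter only through the initial conditions of \eqref{system}. The next statement ignores these conditions.

\begin{proposition}\label{prop:ld}
Let $U_1,\dots,U_N\in\epsilon R$ satisfy \eqref{system}. If $b_N\neq0$, then $\ld b_N\le B(N)-1$.
\end{proposition}

\subsection{Two lemmas on leading degrees}

We need to extract roots of polynomials over $R$. Let $\mathbb K$ be an algebraic closure of the fraction field of $\HH$. Let $\PP$ be the field of Puiseux series in $\epsilon$ whose coefficients are Puiseux series in $1/s$ over $\mathbb K$. By the Newton--Puiseux theorem, applied twice, $\PP$ is algebraically closed. It contains $R$. The derivation $\partial_t$ extends to $\mathbb K$, and both $\partial_t$ and $\partial_s$ act on $\PP$ term by term.

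A nonzero $f\in\PP$ has a leading term $c\,s^k\epsilon^m$, obtained by taking first the lowest power of $\epsilon$ and then the highest power of $s$. We put $v(f)=m$ and $\ld f=k$, and $v(0)=\infty$. This agrees with the definitions on $R$. Both $v$ and $\ld$ turn products into sums.

\begin{lemma}[Rolle]\label{lem:rolle}
Let $\alpha,b,f\in\PP$ with $v(\alpha)>0$, $v(b)>0$, $f\ne0$ and $\ld f\ne0$. Then $g=(\partial_s-b\,\partial_t-\alpha)f$ is nonzero, and $\ld f=\ld g+1$.
\end{lemma}

\begin{proof}
If $c\,s^k\epsilon^m$ is the leading term of $f$, then $kc\,s^{k-1}\epsilon^m$ is the leading term of $\partial_sf$. Since $v(f')\ge v(f)$, the terms $bf'$ and $\alpha f$ have order greater than $m$ in $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $y\in\PP\setminus\{0\}$ be a root of a nonzero polynomial $\sum c_jY^j\in R[Y]$. If $\ld c_j\le\beta$ whenever $c_j\neq0$, then $|\ld y|\le\beta$.
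\end{lemma}

\begin{proof}
The leading terms in $\sum c_jy^j$ must cancel. So there are $j\ne k$ with $c_jc_k\ne0$ and $\ld(c_jy^j)=\ld(c_ky^k)$. Thus $(j-k)\ld y=\ld c_k-\ld c_j$, and both $\ld c_j$ and $\ld c_k$ lie in $[0,\beta]$.
\end{proof}

\subsection{Eliminating the derivatives one by one}

For $1\le i\le N$ and $0\le m\le J$, consider the finite list
\[
X(i,m,J)=\big\{U_i^{(a)}:\ a<m\big\}\cup\big\{U_l^{(a)}:\ l<i,\ a<J\big\}.
\]
Let $\beta(i,m,J;d)$ be the supremum of $\ld f$ over all nonzero $f\in R$ which are polynomials of total degree at most $d$, with complex coefficients, in the elements of this list.

\begin{lemma}\label{lem:step}
For $1\le m\le J$ and $d\ge1$,
\[
\beta(i,m,J;d)+1\le3d\,\big(\beta(i,m-1,J+1;3d^2)+1\big).
\]
\end{lemma}

\begin{proof}
Write $X=X(i,m-1,J)$, $X^+=X(i,m-1,J+1)$ and $\beta=\beta(i,m-1,J+1;3d^2)$. Put
\[
z=U_i^{(m-1)},\qquad b=b_{i-1},\qquad D=\partial_s-b\,\partial_t.
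\]
By \eqref{system},
\[
DU_i^{(a)}=(bU_i'-b'U_i)^{(a)}-bU_i^{(a+1)}.
\]
The term $bU_i^{(a+1)}$ cancels. What remains is an integer combination of the products $b^{(a+1-c)}U_i^{(c)}$ with $0\le c\le a$. For $l<i$, the element $DU_l^{(a)}$ is a quadratic polynomial in the derivatives of $U_1,\dots,U_{i-1}$ of order at most $a+1$. Therefore:
\begin{enumerate}
\item[(a)] $D$ sends each element of $X$ to a quadratic polynomial in $X^+$;
\item[(b)] $Dz=\alpha z+\alpha_0$, where $\alpha=(m-2)b'$ and $\alpha_0$ is a quadratic polynomial in $X^+$.
\end{enumerate}

Let $f\ne0$ be a polynomial of degree at most $d$ in $X\cup\{z\}$. Write $f=A(z)$, where $A\in R[Z]$ has degree $e\le d$ and its coefficients are polynomials in $X$. Over $\PP$,
\begin{equation}\label{factor}
f=a_e\prod_r(z-r),
\end{equation}
where $a_e$ is the leading coefficient of $A$ and $r$ runs over its $e$ roots, counted with multiplicity. We have $\ld a_e\le\beta$. We claim that $\ld(z-r)\le2\beta+1$ for each root $r$.

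We may assume that $\ld(z-r)\ne0$. Let $Q$ be the derivative of $A$ with respect to $Z$, of order possibly zero, of which $r$ is a simple root. Write $Q_Z=dQ/dZ$, and let $Q^D$ be obtained by applying $D$ to the coefficients of $Q$. Differentiating $Q(r)=0$ gives $Dr=-Q^D(r)/Q_Z(r)$. By (b),
\[
(D-\alpha)(z-r)=\alpha_0+\alpha r-Dr=\frac{G(r)}{Q_Z(r)},\qquad G=(\alpha_0+\alpha Z)Q_Z+Q^D.
\]
Lemma~\ref{lem:rolle} shows that $G(r)\ne0$ and
\begin{equation}\label{ldz}
\ld(z-r)=1+\ld G(r)-\ld Q_Z(r).
\end{equation}

The function $z$ does not occur on the right. Let $e'\le d$ be the degree of $Q$ in $Z$. Then $G$ has degree at most $e'$ in $Z$. By (a) and (b), its coefficients are polynomials of degree at most $d+1$ in $X^+$; here we use that the coefficients of $Q_Z$ have degree at most $d-1$.

Take the resultant of $Q(Z)$ and $Y-G(Z)$, regarding both as polynomials of degree $e'$ in $Z$. It is a nonzero polynomial in $Y$ with root $G(r)$. Its coefficients are polynomials in $X^+$ of degree at most $d\cdot d+d(d+1)\le3d^2$. By Lemma~\ref{lem:root}, $|\ld G(r)|\le\beta$. The same argument with $Q_Z$ in place of $G$ gives $|\ld Q_Z(r)|\le\beta$. The claim now follows from \eqref{ldz}.

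By \eqref{factor}, $\ld f+1\le\beta+d(2\beta+1)+1\le3d(\beta+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ld}]
The element $b_N$ is linear in $X(N,1,1)$. Applying Lemma~\ref{lem:step} $J$ times leads from $X(i,J,J)$ to $X(i,0,2J)$. This list is $X(i-1,2J,2J)$ if $i>1$, and it is empty if $i=1$. Hence, after
\[
1+2+\dots+2^{N-1}=2^N-1
\]
steps, only constants remain, and they have leading degree $0$.

The successive degrees satisfy $d_0=1$ and $d_{k+1}=3d_k^2$, so $3d_k=3^{2^k}$. Consequently
\[
\ld b_N+1\le\prod_{k=0}^{2^N-2}3^{2^k}\le B(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
First take $j=\mu$, and suppose that $k=\deg_sw_\mu\ge1$. Then $\ld\partial_sw=k-1$. Since $w'=1+O(\epsilon)$, Lemma~\ref{lem:system} gives $\ld b_N=k-1$. So $k\le B(N)$ by Proposition~\ref{prop:ld}.

For general $j$, fix an integer $p\ge2$ and substitute $\epsilon=\eta^p$, $s=\eta^{1-p}\tilde s$. The flow of $u_i\partial_t$ at time $s$ becomes the flow of $\eta^{1-p}u_i\partial_t$ at time $\tilde s$, and $\eta^{1-p}u_i\in\eta\HH[[\eta]]$. So the case just proved applies in the variables $(\eta,\tilde s)$.

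The monomial $\epsilon^js^l$ becomes $\eta^{pj-(p-1)l}\tilde s^{\,l}$, and distinct monomials remain distinct. Hence the minimum of $pj-(p-1)l$ over the monomials of $w-t$ is attained at a pair $(j_0,l_0)$ with $l_0\le B(N)$. Also $j_0\ge\mu$. Therefore every monomial of $w-t$ satisfies
\[
pj-(p-1)l\ge p\mu-(p-1)B(N),
\]
that is, $l\le B(N)+\frac p{p-1}(j-\mu)$. Now let $p\to\infty$.
\end{proof}

\begin{remark}\label{rem:lower}
The bound in Theorem~\ref{thm:flows} cannot be less than $N-1$. Take $h_i=t+\epsilon$ for $i<N$ and $h_N=t-(N-1)\epsilon$. Take $g_N=t$ and $g_i=t+(-1)^i\binom{N-1}{i}\epsilon^Ne^t$ for $0\le i<N$. Then
\[
w=t+\epsilon^Ne^t(1-e^{\epsilon s})^{N-1}+O(\epsilon^{2N}),
\]
so $\mu=2N-1$ and $\deg_sw_\mu=N-1$.
\end{remark}

\section{Logarithms in Melnikov functions}

We use the following standard facts, see \cite{GI,MNOP1}.
\begin{itemize}
\item We have $P_{\sigma\sigma'}=P_{\sigma'}\circ P_\sigma$.
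\item The first nonzero term of $P_\sigma-t$ depends only on the free homotopy class of $\sigma$.
\item Its analytic continuation along a loop in $\C\setminus\Sigma$ is the corresponding term for the image of $\sigma$ under monodromy.
\end{itemize}

\subsection{Multitwists and flows}

\begin{proposition}\label{prop:twist}
Let $\Theta$ be a multitwist of a fiber. Let $\sigma$ be a loop, based outside the curves of $\Theta$, which crosses them $N$ times. Suppose that $P_{\Theta^s\sigma}=t+O(\epsilon^\mu)$ for all $s\in\Z$. Then, for every $j\ge\mu$, the function $s\mapsto M_{\Theta^s\sigma,j}$ is a polynomial of degree at most $j-\mu+B(N)$.
\end{proposition}

\begin{proof}
Cut $\sigma=\rho_0\rho_1\cdots\rho_N$ at the crossings. Then
\[
\Theta^s\sigma=\rho_0d_1^s\rho_1\cdots d_N^s\rho_N,
\]
where $d_i$ is a power of the curve met at the $i$-th crossing. With $\delta_i=(\rho_0\cdots\rho_{i-1})d_i(\rho_0\cdots\rho_{i-1})^{-1}$, this reads $\Theta^s\sigma=\delta_1^s\cdots\delta_N^s\sigma$. Hence
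\[
P_{\Theta^s\sigma}=P_\sigma\circ P_{\delta_N}^s\circ\dots\circ P_{\delta_1}^s .
\]
The right side is a product of the form considered in Theorem~\ref{thm:flows}. Its coefficients of order less than $\mu$ are polynomials in $s$ vanishing on $\Z$, so they are zero. Either the product is the identity, or the theorem applies with an order at least $\mu$.
\end{proof}

Let $f$ be a multivalued function on a punctured disc, and suppose that its continuation along $s$ turns is a polynomial in $s$ of degree at most $L$. Then $(\Mon-1)^{L+1}f=0$. Equivalently, $f$ is a polynomial of degree at most $L$ in the logarithm, with univalued coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:polycycle}]
Complexify a neighborhood of the polycycle. The transversal is a disc parametrized by $t$, so it provides a base point on each level near $0$. By the Picard--Lefschetz theorem \cite{AVG}, one turn around $t=0$ acts on based loops as the product $\Theta$ of the Dehn twists along the cycles vanishing at the saddles. The oval crosses these cycles once at each corner.

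The continuation of $M_j$ along $s$ turns is $M_{\Theta^s\gamma,j}$. It vanishes for $j<\mu$, so Proposition~\ref{prop:twist} applies.
\end{proof}

\subsection{Real ovals}

\begin{lemma}\label{lem:real}
In the setting of Theorem~\ref{thm:degree}, let $q$ be such that the $q$-th power of the monodromy around $c$ is a multitwist. Then this multitwist can be represented so that $\gamma$ crosses its curves at most $3n^2$ times.
\end{lemma}

\begin{proof}
Let $C$ be the component of $\Gamma_t$ containing $\gamma$, with $t$ real. It has genus $g$ and $r$ punctures, and
\[
2g-2+r\le(n-1)(n-2)-2+n\le n^2.
\]
If $2g-2+r\le0$, then $C$ is a plane or a cylinder, and every multitwist is isotopic to the identity.

Otherwise give $C$ its complete hyperbolic metric. Discard the curves which bound a disc or a punctured disc, and merge parallel curves. The multitwist $\Theta$ is then a product of nonzero powers of twists along disjoint simple closed geodesics $d_1,\dots,d_e$, with $e\le3g-3+r$. These geodesics are determined by the isotopy class of $\Theta$, see \cite[Chapter 3]{FM}.

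Complex conjugation $\iota$ is an isometry of $C$. It reverses the loop around $c$, so it conjugates $\Theta$ to $\Theta^{-1}$. Hence it permutes the $d_i$. The oval $\gamma$ is a component of the fixed set of $\iota$.

If $d_i$ meets $\gamma$, then $d_i$ meets $\iota(d_i)$, so $\iota(d_i)=d_i$. Thus $\iota$ restricts to an isometry of the circle $d_i$ with a fixed point. If this isometry is the identity, then $d_i=\gamma$, and the two curves can be pushed apart. If not, it is a reflection, and $d_i$ meets $\gamma$ at most twice. So the number of crossings is at most $2e\le3(2g-2+r)\le3n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Choose $q$ and $\Theta$ as in Lemma~\ref{lem:real}. The loop $\Theta^s\gamma$ is freely homotopic to the image of $\gamma$ under $qs$ turns around $c$. So its holonomy is $t+O(\epsilon^\mu)$, and $M_{\Theta^s\gamma,\mu}$ is the continuation of $M_\mu$ along $s$ turns in the variable $z^{1/q}$. Apply Proposition~\ref{prop:twist} with $j=\mu$ and $N\le3n^2$.
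\end{proof}

\section{Length for Hamiltonians with one degenerate level}

In the first two subsections, $F$, $T$, $q$ and $N$ are as in Theorem~\ref{thm:length}. We write $S=T^q$ and $B=B(N)$. Let $\NN\subset\pi_1$ be the normal subgroup generated by all the loops $T^k\gamma_i$, $k\in\Z$, and let $G=\pi_1/\NN$. The Dehn twist along $\gamma_i$ acts trivially on $G$. So $\NN$ is invariant under all of the monodromy, and $\OO\subset\NN$.

\subsection{Extending the Melnikov function}

\begin{lemma}\label{lem:extend}
Every $\sigma\in\NN$ satisfies $P_\sigma=t+O(\epsilon^\mu)$. The map $M(\sigma)=M_{\sigma,\mu}$ is a homomorphism $\NN/[\NN,\pi_1]\to\HH$, and $M\circ(S-1)^{B+1}=0$.
\end{lemma}

\begin{proof}
The loops whose holonomy is $t+O(\epsilon^\mu)$ form a normal subgroup $\NN_\mu$. It contains $\gamma$ and is invariant under monodromy.

Suppose that $\sigma\in\NN_\mu$ and $k=\langle\sigma,\gamma_j\rangle\ne0$. Let $T_j$ be the twist along $\gamma_j$. Then $T_j(\sigma)\sigma^{-1}$ belongs to $\NN_\mu$, and it is a product of conjugates of $\gamma_j^{\pm1}$ with exponent sum $\pm k$. If $P_{\gamma_j}-t$ had a first nonzero term of order less than $\mu$, then the holonomy of this product would contain $\pm k$ times that term. Hence $\gamma_j\in\NN_\mu$. As the cycles are linked, we conclude that $\NN\subset\NN_\mu$.

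Modulo $\epsilon^{\mu+1}$, the maps $t+O(\epsilon^\mu)$ are central in $\DD$, and their leading coefficients add under composition. This proves that $M$ is a homomorphism vanishing on $[\NN,\pi_1]$.

By Proposition~\ref{prop:twist}, $M(S^s\gamma_i)$ is a polynomial in $s$ of degree at most $B$. By analytic continuation the same holds for $M(S^sT^k\gamma_i)$. The loops $T^k\gamma_i$ generate $\NN/[\NN,\pi_1]$, so the last claim follows.
\end{proof}

\subsection{From variations to length}

It remains to show that elements lying deep in the lower central series are variations of high order. For this we use the following theorem of Morgan \cite{M}, with functoriality as in Hain \cite{H}.

\medskip
\noindent\emph{The complex Malcev Lie algebra $\fp$ of the fundamental group of a pointed smooth quasi-projective variety is the completion of a positively graded Lie algebra. The grading is preserved by pointed algebraic maps. The continuous homology $H_2(\fp)$ is concentrated in degrees at most $4$.}
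\medskip

The grading is Deligne's splitting of the weight filtration, with the sign changed. For $\C^*$, the Lie algebra is $\C$, placed in degree $2$.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Up to homotopy, $\C^2\setminus\Gamma_0$ is obtained from the mapping torus of $T$ by attaching a $2$-cell along each $\gamma_i$. So its fundamental group is $G\rtimes_T\Z$. Its cyclic cover
\[
Y=\{(x,y,\zeta):\ F(x,y)=\zeta^q,\ \zeta\ne0\}
\]
is a smooth affine surface with fundamental group $G\rtimes_S\Z$.

Let $\fl$, $\fg$ and $\fp$ be the complex Malcev Lie algebras of $\pi_1$, $G$ and $\pi_1(Y)$. A multitwist acts unipotently on homology, so $S$ acts on $\fg$ as the exponential of a pronilpotent derivation $\log S$. Hence $\fp=\fg\rtimes\C\log S$. The maps $\fl\to\fp\to\C$ come from the algebraic maps $\Gamma_{t_0}\to Y\to\C^*$. Therefore the ideals $\fg\subset\fp$ and $\fn=\ker(\fl\to\fg)$ are graded. Since $\fl$ is free, Hopf's formula gives
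\[
H_2(\fg)=\big(\fn\cap[\fl,\fl]\big)/[\fn,\fl],
\]
where all commutator ideals are taken closed.

Choose $h\in\fp$, homogeneous of degree $2$, which is congruent to $\log S$ modulo $\fg$. Inner derivations act trivially on homology. So $h$ acts on $H_2(\fg)$ as $\log S$, and it raises the degree by $2$. The extension $\fp$ of $\C$ by $\fg$ gives an exact sequence
\[
H_2(\fg)\xrightarrow{\ h\ }H_2(\fg)\longrightarrow H_2(\fp).
\]
By Morgan's theorem, each homogeneous element of $H_2(\fg)$ of degree greater than $4$ is the image under $h$ of a homogeneous element. Iterating, we find that
\begin{equation}\label{divisible}
H_2(\fg)_k\subset h^{B+1}H_2(\fg)\subset(S-1)^{B+1}H_2(\fg)\qquad\text{for }k>2B+4.
\end{equation}

Modulo $\epsilon^{\mu+1}$, the group $\DD$ is the exponential of a nilpotent complex Lie algebra of vector fields. So the holonomy induces a continuous linear map from $\fl$ to this algebra, which preserves brackets up to sign. The closed ideal $\fn$ is generated by $\log\NN$. By Lemma~\ref{lem:extend}, it is sent into the central subspace $\epsilon^\mu\HH\,\partial_t$. We obtain a continuous linear map
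\[
M:\fn/[\fn,\fl]\to\HH,\qquad M(\log\sigma)=M_{\sigma,\mu}\quad(\sigma\in\NN),
\]
which vanishes on the image of $(S-1)^{B+1}$. By \eqref{divisible}, it vanishes on the part of $H_2(\fg)$ of degree greater than $2B+4$.

Put $k=2B+4$, and let $\fl^{k+1}$ be the $(k+1)$-st term of the lower central series of $\fl$. An element of $\fn\cap\fl^{k+1}$ lies in $[\fl,\fl]$, and all its homogeneous components have degree greater than $k$. So $M$ vanishes on $\fn\cap\fl^{k+1}$, and in particular $M_{\sigma,\mu}=0$ for $\sigma\in\OO\cap L_{k+1}$. For fixed $t$, the functional $M$ therefore extends to a linear functional on $\fl/\fl^{k+1}$. By Chen's theorem \cite{C}, its composition with $\log$ is a linear combination of iterated integrals of length at most $k$.
\end{proof}

\subsection{Products of real lines}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
We may assume that the arrangement has a bounded region, since otherwise there is no center. We check the hypotheses of Theorem~\ref{thm:length}.

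\smallskip
\emph{One degenerate level.} The curve $\Gamma_0$ is reduced and connected. So $F$ is not a composite polynomial, and its regular fibers are connected. By \cite{V}, the critical points outside $\Gamma_0$ are nondegenerate, and they are precisely the extrema of $F$, one in each bounded region.

Blow up the points at infinity where parallel lines meet. Near infinity, the divisor of $F$ now has normal crossings. Since the lines are not all parallel, $F$ has a pole along every component at infinity. So, near each point at infinity, there is a vector field $\xi$ tangent to the divisor with $\xi F=F$. Gluing these fields by a partition of unity shows that $F$ is trivial at infinity over $\C^*$.

\smallskip
\emph{Crossings.} Take $t_0>0$ small, and paths running just above the real axis. The vanishing cycle $\gamma_\Delta$ of a bounded region $\Delta$ is the oval of $F$ in $\Delta$. If $F<0$ on $\Delta$, this oval is first transported from $-t_0$ to $t_0$ along a half circle. Lemma~\ref{lem:real} allows us to take $N=3n^2$.

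\smallskip
\emph{Intersection numbers.} In a large ball, a fiber close to $\Gamma_0$ consists of the punctured lines and the Milnor fibers of the vertices. They are glued along circles $d_{p,\ell}$, one for each vertex $p$ and each line $\ell$ through $p$. The monodromy is trivial on the lines and has finite order on the Milnor fibers. So, for suitable $q$, the map $T^q$ is a product of twists along the $d_{p,\ell}$, with nonzero exponents of the same sign.

Orient the ovals counterclockwise. The oval $\gamma_\Delta$ crosses $d_{p,\ell}$ once if $p$ is a vertex of $\Delta$ and $\ell$ is one of its two sides at $p$. Otherwise it misses $d_{p,\ell}$. The sign of the crossing records whether the oval arrives at $p$ or leaves $p$ along $\ell$. We have
\begin{equation}\label{pairing}
\langle(T^q-1)\gamma_\Delta,\gamma_{\Delta'}\rangle=\pm\sum_{p,\ell}m_{p,\ell}\,\langle\gamma_\Delta,d_{p,\ell}\rangle\langle\gamma_{\Delta'},d_{p,\ell}\rangle,\qquad m_{p,\ell}>0.
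\end{equation}

Let $\Delta\ne\Delta'$. A nonzero term at $p$ is positive if the two regions occupy opposite sectors at $p$, and negative otherwise. If the regions have two common vertices, then by convexity they share an edge, and they occupy adjacent sectors at both of its ends. So all nonzero terms in \eqref{pairing} have the same sign. Hence $\Delta$ and $\Delta'$ are joined in the graph of Definition~\ref{def:one} whenever they have a common vertex $p$ and sides at $p$ lying on a common line.

\smallskip
\emph{Connectedness.} Let $p$ be a vertex lying on $r$ lines. The pairs of opposite sectors at $p$ form a cycle of length $r$. By the previous step, bounded regions at $p$ lying in the same pair or in consecutive pairs are joined. This suffices if $r=2$. If $r\ge3$, take a line of the arrangement not passing through $p$. It meets at least $r-1$ of the lines through $p$, so at least $r-2$ consecutive pairs contain a bounded region with vertex $p$. Each of the remaining pairs is next to one of these. Thus all bounded regions at $p$ lie in one component of the graph.

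Next, every bounded edge borders a bounded region. Indeed, take a further line through each end of the edge. If these two lines meet, they cut off a triangle on the edge. If they are parallel, then some other line crosses the strip between them, because a bounded region exists, and it cuts off a bounded polygon on the edge.

Finally, any two vertices are connected by a path of bounded edges. Therefore the cycles $\gamma_\Delta$ are linked, and Theorem~\ref{thm:length} applies.
\end{proof}

\end{document}
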